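\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\core}{core}
\def\D{\Delta}
\def\ZZ{\mathbb Z}
\def\A{\mathcal A}
\def\B{\mathcal B}

\begin{document}

\title[Serre's condition for the second power]{Serre's condition $(S_2)$ for the second power and the Gorensteinness of Stanley-Reisner rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F55, 13H10, 05E40, 05E45}
\keywords{Second power, Serre's condition, Gorenstein, quasi-Gorenstein, pseudomanifold, missing face}

\begin{abstract}
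Let $I$ be a Stanley-Reisner ideal in a polynomial ring $S$. We ask whether Serre's condition $(S_2)$ for $S/I^2$, with no Cohen-Macaulay hypothesis at all, forces $S/I$ to be Gorenstein. This was known for edge ideals. We prove it for all ideals generated in degrees at most three, and show that for these ideals $S/I^2$ satisfies $(S_2)$ exactly when $I^2=I^{(2)}$ and $S/I$ is Gorenstein.

In arbitrary degrees we obtain the same characterization with ``quasi-Gorenstein'' in place of ``Gorenstein''. Whether $S/I$ must be Cohen-Macaulay when $I$ has generators of higher degree is left open.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\D$ be a simplicial complex with vertex set $[n]=\{1,\ldots,n\}$, and let $I_\D$ be its Stanley-Reisner ideal in $S=k[x_1,\ldots,x_n]$, where $k$ is a field. Good depth properties of a power of $I_\D$ restrict $\D$ severely. Terai and Trung \cite{TT} showed that $S/I_\D^m$ is Cohen-Macaulay for some $m\ge3$ only if $I_\D$ is a complete intersection. For $m=2$ the expected conclusion is the Gorenstein property. This expectation goes back to a conjecture of Vasconcelos on Cohen-Macaulay conormal modules \cite{V} (see \cite{MX} for its history). Rinaldo, Terai and Yoshida \cite{RTY} proved that $\D$ is Gorenstein if $S/I_\D^2$ is Cohen-Macaulay over every field.

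In the same paper they found two combinatorial conditions which together express Serre's condition $(S_2)$ for $S/I_\D^2$, and asked whether these already make $S/I_\D^2$ Cohen-Macaulay \cite[Question 0.5]{RTY}. Hoang, Rinaldo and Terai \cite{HRT} showed that the answer is yes for edge ideals and no in general. However, the ring $S/I_\D$ in their counterexample is Gorenstein. Thus the following part of the problem has survived.

\medskip
\noindent{\bf Question.} {\it Assume that $S/I_\D^2$ satisfies $(S_2)$.
\begin{itemize}
\item[(1)] Is $S/I_\D$ quasi-Gorenstein, that is, isomorphic to its canonical module?
\item[(2)] Is $S/I_\D$ Gorenstein?
\end{itemize}}
\medskip

The hypothesis involves only connectedness and does not depend on $k$. The conclusion of (2) says that the homology of every link of $\D$ vanishes below the top degree. For edge ideals both answers are positive, by combining \cite{HRT} with a theorem of Hoang and Trung \cite{HT}. We know of no earlier result for ideals with generators of higher degree, apart from complexes of small dimension. Our first result answers (1) in general.

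\medskip
\noindent{\bf Theorem \ref{Main1}.} {\it The following conditions are equivalent:
\begin{itemize}
\item[(i)] $S/I_\D^2$ satisfies $(S_2)$.
\item[(ii)] $I_\D^2=I_\D^{(2)}$ and $\core\D$ is a normal pseudomanifold.
\item[(iii)] $I_\D^2=I_\D^{(2)}$ and $S/I_\D$ is quasi-Gorenstein.
\end{itemize}
In this case all links of $\core\D$ are orientable, and those of dimension at least two are simply connected.}
\medskip

Our main result answers (2) for ideals generated by quadrics and cubics.

\medskip
\noindent{\bf Theorem \ref{Main2}.} {\it Assume that $I_\D$ is generated in degrees at most three. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $S/I_\D^2$ satisfies $(S_2)$.
\item[(ii)] $I_\D^2=I_\D^{(2)}$ and $S/I_\D$ is Gorenstein.
\item[(iii)] $I_\D^2=I_\D^{(2)}$ and $\core\D$ is a homology sphere over $\ZZ$.
\end{itemize}}
\medskip

Unlike in the case of edge ideals, these conditions do not imply that $S/I_\D^2$ is Cohen-Macaulay (Example \ref{Ex}). So the theorem cannot be deduced from a result on Cohen-Macaulay squares. We do not settle (2) in all degrees. In arbitrary degrees we prove it when $\dim S/I_\D\le4$, and we show that a minimal counterexample would have no quadratic generator (Corollaries \ref{Cor2} and \ref{Cor3}).

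The method comes from Hoang, Minh and Trung \cite{HMT}. They showed that, for a Cohen-Macaulay flag complex, the Cohen-Macaulayness of the second symbolic power is decided by the degree complexes $\st(p)\cup\st(q)$ of the missing edges $\{p,q\}$. They also showed, by descending through links, that the two stars then meet in codimension one. We apply this localization at a missing edge to complexes which are not flag, using the missing edges which appear in their links.

The new point is to look also at the faces lying outside both stars. There the equality $I_\D^2=I_\D^{(2)}$ forces equality in two opposite correlation inequalities, and this makes the complement of $\st(p)$ contractible. When there is no missing edge, we replace it by a face which meets all missing triangles through a given vertex. For flag complexes, the use of the face formed by the non-neighbours of a vertex appears in \cite{Ba} and \cite{HT}.

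The paper is arranged as follows. Section 1 collects notation and the results which we quote. Section 2 contains the proof of Theorem \ref{Main1}. In Section 3 we study missing edges and missing triangles and obtain a criterion for a pseudomanifold to be a homology sphere. The last section applies this criterion to ideals generated in low degrees.

\section{Preliminary}

Our general references are \cite{BH} and \cite{St}. Let $\Sigma$ be a simplicial complex with vertex set $V(\Sigma)$. We write $F+v$ and $F-v$ for $F\cup\{v\}$ and $F\setminus\{v\}$, and often $abc$ for $\{a,b,c\}$. A \emph{nonface} is a subset of $V(\Sigma)$ which is not in $\Sigma$, and a \emph{missing face} is a minimal nonface. Missing faces with two or three elements are called missing edges or missing triangles. For $F\in\Sigma$ we put
$$\st_\Sigma F=\{G\mid G\cup F\in\Sigma\},\qquad \lk_\Sigma F=\{G\in\st_\Sigma F\mid G\cap F=\emptyset\}.$$
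The complex $\Sigma=\lk_\Sigma\emptyset$ counts as one of its own links. Every missing face of $\lk_\Sigma F$ has the form $M\setminus F$ for a missing face $M$ of $\Sigma$.

For $W\subseteq V(\Sigma)$, let $\Sigma\setminus W$ be the subcomplex of faces disjoint from $W$. Let $N_\Sigma(v)$ be the set of vertices $w$ such that $\{v,w\}$ is a missing edge. A \emph{cone point} is a vertex lying in every facet, and $\core\Sigma$ is the link of the set of all cone points.

We consider two conditions on $\Sigma$. Both pass to links.
\begin{itemize}
\item[(P)] For any nonfaces $M_1,M_2,M_3$ there are nonfaces $M,M'$ with
$$M\cup M'\subseteq M_1\cup M_2\cup M_3,\qquad M\cap M'\subseteq M_1\cap M_2\cap M_3.$$
\item[(D)] If $\Gamma$ is a link of $\Sigma$ with $\dim\Gamma\ge1$, then $\st_\Gamma(p)\cup\st_\Gamma(q)$ is connected for all vertices $p,q$ of $\Gamma$. Equivalently, the graph of $\Gamma$ has diameter at most two.
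\end{itemize}
In particular, (P) says that if three nonfaces have no common vertex, then their union contains two disjoint nonfaces. The complex $\st(p)\cup\st(q)$ in (D) is the degree complex of the second symbolic power in degree $\mathbf e_p+\mathbf e_q$, so it computes local cohomology through Takayama's formula (see \cite{T}, \cite{MT}, \cite{HMT}).

\begin{thm}[{\cite[Introduction and Corollary 3.3]{RTY}}]\label{RTY}
The equality $I_\D^2=I_\D^{(2)}$ holds if and only if $\D$ satisfies {\rm(P)}. If $\D$ is pure, then $S/I_\D^{(2)}$ satisfies $(S_2)$ if and only if $\D$ satisfies {\rm(D)}.
\end{thm}

A standard graded ring with $(S_2)$ is equidimensional and has no embedded primes. Hence $S/I_\D^2$ satisfies $(S_2)$ if and only if $\D$ is pure and satisfies (P) and (D).

A \emph{ridge} of a pure complex is a face of codimension one. If all links of positive dimension are connected, then any two facets are joined by a chain of facets in which consecutive members share a ridge. A pure complex with this connectedness property of links is a \emph{normal pseudomanifold} if each ridge lies in exactly two facets. We include $\{\emptyset\}$ among these. Links of normal pseudomanifolds are normal pseudomanifolds.

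A \emph{homology sphere} over $\ZZ$ (resp. over $k$) is a complex each of whose links has the homology over $\ZZ$ (resp. over $k$) of a sphere of its own dimension. The ring $S/I_\D$ is Gorenstein if and only if $\core\D$ is a homology sphere over $k$ \cite[Theorem II.5.1]{St}. It is quasi-Gorenstein if and only if $\core\D$ is a normal pseudomanifold which is orientable over $k$ (see \cite{G}, \cite{VY}). The latter fact is needed only for the statements about quasi-Gorenstein rings.

\begin{lem}\label{dual}
Let $\Sigma$ be an orientable normal pseudomanifold of dimension $d\ge1$ in which the links of all nonempty faces are homology spheres over $\ZZ$. Assume that $\Sigma$ has a contractible subcomplex $B$ such that $|\Sigma|\setminus|B|$ is contractible. Then $\Sigma$ is a homology sphere over $\ZZ$.
\end{lem}
\begin{proof}
Lefschetz duality for homology manifolds \cite[Theorem 70.2]{Mu} gives
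$$\widetilde H^i(\Sigma;\ZZ)\cong H^i(\Sigma,B;\ZZ)\cong H_{d-i}(|\Sigma|\setminus|B|;\ZZ).$$
The last group is $\ZZ$ for $i=d$ and zero otherwise.
\end{proof}

Finally, let $\tau$ be a finite set and $\mu$ the uniform probability measure on its subsets. Let $\A,\B$ be families of subsets of $\tau$ which are closed under taking supersets. Denote by $\A\,\square\,\B$ the family of sets containing a member of $\A$ and a member of $\B$ which are disjoint.

\begin{thm}[van den Berg and Kesten \cite{BK}; Harris \cite{H}]\label{BK}
$$\mu(\A\,\square\,\B)\le\mu(\A)\,\mu(\B)\le\mu(\A\cap\B).$$
\end{thm}

\section{Quasi-Gorensteinness and the second power}

We begin with a consequence of (P) which will be used throughout.

\begin{lem}\label{one}
Assume that $\Sigma$ satisfies {\rm(P)}.
\begin{itemize}
\item[(i)] If $V$ is a missing face and $w\notin V$ is a vertex, then $V+w$ contains at most one missing face other than $V$.
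\item[(ii)] $N_\Sigma(v)$ is a face for every vertex $v$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Suppose that $T+w$ and $T'+w$ are distinct missing faces with $T,T'\subseteq V$. The set $G=T\cap T'$ is a proper subset of $T$, so $G+w\in\Sigma$. Applying (P) to $V$, $T+w$ and $T'+w$, we get nonfaces $M,M'\subseteq V+w$ with $M\cap M'\subseteq G$. One of them, say $M$, does not contain $w$. Then $M=V$, and so $M'\subseteq G+w$, a contradiction.

(ii) Suppose that $N_\Sigma(v)$ contains a missing face $V$. Then $V+v$ contains the missing edges $\{v,u\}$ for all $u\in V$. Since $|V|\ge2$, this contradicts (i).
\end{proof}

\begin{defn}
A complex is \emph{admissible} if it is a normal pseudomanifold and satisfies (P).
\end{defn}

Links of admissible complexes are admissible. The description of one-dimensional links in the next proof is the one used in \cite[Section 2]{RTY}.

\begin{prop}\label{adm}
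$S/I_\D^2$ satisfies $(S_2)$ if and only if $\core\D$ is admissible. Every admissible complex satisfies {\rm(D)}.
\end{prop}
\begin{proof}
Assume that $S/I_\D^2$ satisfies $(S_2)$. Then $\Sigma=\core\D$ is pure, satisfies (P) and (D), and has no cone point. By Lemma \ref{one}(ii), a zero-dimensional link has at most two vertices. Thus each ridge lies in at most two facets. We may assume that $\dim\Sigma\ge1$.

Suppose that $\sigma$ is the only facet containing the ridge $\sigma-v$. Let $\sigma'=\sigma-u+u'$ be another facet sharing a ridge with $\sigma$, so that $u\ne v$. In the graph $\lk_\Sigma(\sigma-u-v)$, the only neighbour of $u$ is $v$, and the neighbours of $v$ are $u$ and $u'$. A neighbour of $u'$ other than $v$ would be at distance three from $u$, against (D). Hence $v\in\sigma'$, and $\sigma'$ is the only facet containing $\sigma'-v$. Repeating this along chains of facets, we find that $v$ is a cone point, a contradiction. So $\Sigma$ is admissible.

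Next let $\Gamma$ be admissible with $\dim\Gamma\ge1$. Suppose that $p,q$ are non-adjacent vertices without a common neighbour. Then $q$ and all its neighbours lie in the face $N_\Gamma(p)$. So $q$ lies in only one facet, which is impossible in a normal pseudomanifold of positive dimension. Applying this to all links, we see that admissible complexes satisfy (D).

Finally, $\D$ is the join of $\core\D$ and a simplex. The two complexes have the same missing faces, and the graph of a cone has diameter at most two. So if $\core\D$ is admissible, then $\D$ is pure and satisfies (P) and (D).
\end{proof}

The following lemma and its proof extend the equality $\alpha(G_{pq})=\alpha(G)-1$ of \cite{HMT}.

\begin{lem}\label{stars}
Let $\Gamma$ be admissible and $\{p,q\}$ a missing edge of $\Gamma$. Then $\st_\Gamma(p)\cap\st_\Gamma(q)$ contains a face with $\dim\Gamma$ elements.
\end{lem}
\begin{proof}
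Let $G$ be a maximal face of the intersection. Then $p$ and $q$ are non-adjacent vertices of $\lk_\Gamma G$ without a common neighbour. By (D), this link has dimension zero.
\end{proof}

\begin{lem}\label{delete}
Let $\Sigma$ be a normal pseudomanifold of dimension $d\ge1$ and $F\in\Sigma$. Then $\Sigma\setminus F$ has a vertex and is connected. If $d\ge2$, then $\pi_1(\Sigma\setminus F)\to\pi_1(\Sigma)$ is surjective.
\end{lem}
\begin{proof}
For $d=1$, the complex $\Sigma$ is a cycle and the assertion is clear. Let $d\ge2$, and delete the vertices $u_1,\ldots,u_s$ of $F$ one at a time. Just before $u_i$ is deleted, its link is $\lk_\Sigma(u_i)\setminus\{u_1,\ldots,u_{i-1}\}$. By induction on $d$, this complex has a vertex and is connected. Hence every edge path whose ends differ from $u_i$ can be moved off $u_i$ by a homotopy fixing its ends. Both assertions follow.
\end{proof}

\begin{prop}\label{simply}
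An admissible complex $\Sigma$ of dimension $d\ge2$ is simply connected. Every admissible complex is orientable.
\end{prop}
\begin{proof}
Write $N(v)=N_\Sigma(v)$ and fix a vertex $a$. By Lemmas \ref{one} and \ref{delete}, every loop is homotopic to a loop in $\Sigma\setminus N(a)$. In this subcomplex $a$ is adjacent to all other vertices. So $\pi_1(\Sigma)$ is generated by cycles of length three. Suppose that one of them, with vertices $a,b,c$, is not null-homotopic. Then $abc$ is a missing triangle.

Let $w$ be any other vertex. The set $abc+w$ contains a missing face other than $abc$, since otherwise $\Sigma$ contains a cone over our cycle. By Lemma \ref{one}(i), this missing face is unique. Put
$$P_a=\{w\mid wbc\text{ is a missing triangle}\},$$
and define $P_b$ and $P_c$ in the same way. Then $a\in P_a$, and $V(\Sigma)$ is the disjoint union of $P_a$, $P_b$, $P_c$, $N(a)$, $N(b)$ and $N(c)$. If $w\in P_a-a$, then $wab$ and $wac$ are faces.

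The non-neighbours of $b$ in $\lk_\Sigma(c)$ form the set $P_a\cup N(b)$. By Lemma \ref{one}(ii),
\begin{equation}\label{face}
P_a\cup N(b)\cup\{c\}\in\Sigma,
\end{equation}
and the same holds after any permutation of $a,b,c$.

Now $\{b,c\}$ is a missing edge of $\lk_\Sigma(a)$. Lemma \ref{stars} gives a set $G$ of $d-1$ vertices such that $G\cup ab$ and $G\cup ac$ are faces and $a\notin G$. Necessarily $G\subseteq P_a-a$, so $|P_a|\ge d$. Since faces have at most $d+1$ elements, \eqref{face} shows that $N(b)=\emptyset$. By symmetry, $N(a)=N(c)=\emptyset$.

Therefore $\lk_\Sigma(c)$ has the vertex set $P_a\cup P_b\cup(P_c-c)$, and $P_c-c$ is one of its faces. By Lemma \ref{delete}, the link stays connected when this face is deleted. So there are $x\in P_a$ and $y\in P_b$ with $cxy\in\Sigma$. As $acy$ and $bcx$ are nonfaces, we have $x\ne a$ and $y\ne b$.

The faces $xab$ and $xac$ show that the cycle $x,b,c$ is homotopic to the cycle $a,b,c$. Since $ybc$ and $cxy$ are faces and this cycle is not null-homotopic, $bxy$ is a nonface. The nonfaces $abc$, $acy$ and $bxy$ have no common vertex. By (P), the set $\{a,b,c,x,y\}$ contains two disjoint nonfaces, and hence a missing edge. But every pair in this set lies in one of the faces $xab$, $xac$, $yab$, $ybc$, $cxy$. This contradiction shows that $\Sigma$ is simply connected.

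We prove orientability by induction on $d$, the case $d\le1$ being clear. Let $d\ge2$. The star of each vertex is orientable by induction, and we choose an orientation of each. If $uv$ is an edge, then the orientations chosen at $u$ and at $v$ agree either on all facets containing $uv$ or on none, because $\lk_\Sigma(uv)$ is a normal pseudomanifold. Recording the disagreements, we obtain a $1$-cochain with values in $\ZZ/2$. It is a cocycle, as one sees on a facet containing a given triangle. Since $\Sigma$ is simply connected, it is a coboundary. After reversing some of the chosen orientations they all agree, and they define an orientation of $\Sigma$.
\end{proof}

\begin{thm}\label{Main1}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $S/I_\D^2$ satisfies $(S_2)$.
\item[(ii)] $I_\D^2=I_\D^{(2)}$ and $\core\D$ is a normal pseudomanifold.
\item[(iii)] $I_\D^2=I_\D^{(2)}$ and $S/I_\D$ is quasi-Gorenstein.
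\end{itemize}
In this case all links of $\core\D$ are orientable, and those of dimension at least two are simply connected.
\end{thm}
\begin{proof}
(i)$\Longleftrightarrow$(ii):\quad This follows from Theorem \ref{RTY} and Proposition \ref{adm}.

(ii)$\Longleftrightarrow$(iii):\quad If (ii) holds, then all links of $\core\D$ are admissible, and Proposition \ref{simply} gives the last assertion. It remains to apply the characterization of quasi-Gorenstein rings recalled in Section 1.
\end{proof}

Thus Question (2) asks precisely whether $S/I_\D$ is Cohen-Macaulay.

\section{Missing edges, missing triangles and homology spheres}

The first two results of this section use only (P). Each provides a subcomplex to which Lemma \ref{dual} can be applied.

\begin{prop}\label{edge}
Assume that $\Sigma$ satisfies {\rm(P)} and has a missing edge $\{p,q\}$. Then $|\Sigma|\setminus|\st_\Sigma(p)|$ is contractible.
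\end{prop}
\begin{proof}
This space is homotopy equivalent to the order complex of the poset
$$Q=\{\tau\in\Sigma\mid\tau+p\notin\Sigma\}.$$
For $\tau\in Q$, let $\rho(\tau)$ be the union of all sets $A\subseteq\tau$ such that $A+p$ is a missing face. Then $\rho\colon Q\to Q$ preserves the order, and $\rho(\tau)\subseteq\tau$. We claim that
\begin{equation}\label{claim}
\rho(\tau)+q\in\Sigma\quad\text{for all }\tau\in Q.
\end{equation}

This is clear if $q\in\tau$. So assume that $q\notin\tau$, and note that $p\notin\tau$. Put
$$\A=\{X\subseteq\tau\mid X+p\notin\Sigma\},\qquad\B=\{X\subseteq\tau\mid X+q\notin\Sigma\}.$$
Thus $\A\cap\B$ consists of the subsets of $\tau$ which lie outside $\st_\Sigma(p)\cup\st_\Sigma(q)$. If $X\in\A\cap\B$, then the nonfaces $X+p$, $X+q$ and $\{p,q\}$ have no common vertex. By (P), the set $X\cup\{p,q\}$ contains two disjoint nonfaces. Since $X$ is a face, one of them contains $p$ and the other contains $q$. Hence $\A\cap\B=\A\,\square\,\B$, and the first inequality of Theorem \ref{BK} gives
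\begin{equation}\label{neg}
\mu(\A\cap\B)\le\mu(\A)\,\mu(\B).
\end{equation}

Suppose that \eqref{claim} fails. Then there is a missing face $B+q$ with $\emptyset\ne B\subseteq\rho(\tau)$. Choose $w\in B$, and choose a missing face $A+p$ with $w\in A\subseteq\tau$. Let $\alpha_0$ and $\alpha_1$ be the proportions of subsets $X$ of $\tau-w$ with $X\in\A$ and with $X+w\in\A$, respectively. Define $\beta_0$ and $\beta_1$ from $\B$ in the same way. Since $A\in\A$ and $A-w\notin\A$, we have $\alpha_0<\alpha_1$. Likewise $\beta_0<\beta_1$. The second inequality of Theorem \ref{BK}, applied twice on $\tau-w$, yields
$$\mu(\A\cap\B)\ge\frac{\alpha_0\beta_0+\alpha_1\beta_1}{2}
=\mu(\A)\,\mu(\B)+\frac{(\alpha_1-\alpha_0)(\beta_1-\beta_0)}{4}.$$
This contradicts \eqref{neg}, and so \eqref{claim} holds.

We now have order-preserving self-maps of $Q$ related by
$$\tau\ \supseteq\ \rho(\tau)\ \subseteq\ \rho(\tau)+q\ \supseteq\ \{q\}.$$
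Comparable order-preserving maps are homotopic. Therefore the identity of $Q$ is homotopic to a constant map.
\end{proof}

\begin{prop}\label{triangle}
Assume that $\Sigma$ satisfies {\rm(P)} and has no missing edge. Let $v$ be a vertex, and let $F$ be the set of vertices other than $v$ which lie in a missing triangle containing $v$. Then $F\in\Sigma$.
\end{prop}
\begin{proof}
Call $b,b'\in F$ \emph{partners} if $vbb'$ is a missing triangle. Every element of $F$ has a partner. Suppose that $F\notin\Sigma$, and let $m\ge3$ be the smallest size of a nonface contained in $F$.

Consider two disjoint nonfaces in $F+v$. One of them avoids $v$, so it has at least $m$ elements, and the other has at least three. Thus (P) gives:
\begin{itemize}
\item[$(*)$] If three nonfaces in $F+v$ have no common vertex, then their union has at least $m+3$ elements. If equality holds and the union contains $v$, then it is the disjoint union of a missing triangle containing $v$ and a nonface of size $m$.
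\end{itemize}
Let $M\subseteq F$ be any nonface of size $m$. It is a missing face.

{\bf Step 1}: No two elements of $M$ are partners. Suppose that $b_1,b_2\in M$ are partners. Choose $b_3\in M\setminus\{b_1,b_2\}$ and a partner $c$ of $b_3$. By Lemma \ref{one}(i), applied to $M+v$, we have $c\notin M$. So the nonfaces $M$, $vb_1b_2$ and $vb_3c$ have no common vertex. Their union has $m+2$ elements, against $(*)$.

{\bf Step 2}: Let $b_1,b_2\in M$ be distinct, and let $c_1,c_2$ be any partners of $b_1,b_2$, respectively. Then $c_1\ne c_2$. Indeed, $c_1,c_2\notin M$ by Step 1. So the nonfaces $M$, $vb_1c_1$ and $vb_2c_2$ have no common vertex, and by $(*)$ their union $W=M\cup\{v,c_1,c_2\}$ has $m+3$ elements.

{\bf Step 3}: In the situation of Step 2, $c_1$ and $c_2$ are partners. By $(*)$, the set $W$ is the disjoint union of a missing triangle $vxy$ and a nonface $M'\subseteq F$ of size $m$. By Step 1, $x$ and $y$ do not both lie in $M$, so we may assume that $x=c_1$. If $y\in M-b_1$, then $y$ and $b_1$ have the common partner $c_1$, against Step 2. If $y=b_1$, then $M'$ contains the partners $b_2$ and $c_2$, against Step 1 for $M'$. Hence $y=c_2$.

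Finally, choose three elements of $M$ and partners $c_1,c_2,c_3$ of them. By Steps 2 and 3, the $c_i$ are distinct, and $vc_1c_2$, $vc_1c_3$ and $vc_2c_3$ are missing triangles. This contradicts Lemma \ref{one}(i).
\end{proof}

\begin{thm}\label{step}
Let $\Sigma$ be an admissible complex of dimension $d$ in which the links of all nonempty faces are homology spheres over $\ZZ$. Then $\Sigma$ is a homology sphere over $\ZZ$ in each of the following cases:
\begin{itemize}
\item[(i)] $d\le3$.
\item[(ii)] $\Sigma$ has a missing edge.
\item[(iii)] Some vertex of $\Sigma$ lies in no missing face with more than three elements.
\end{itemize}
\end{thm}
\begin{proof}
A normal pseudomanifold of dimension at most one is a sphere, so let $d\ge2$. By Proposition \ref{simply}, $\Sigma$ is a simply connected orientable homology manifold.

(i) We have $H_1(\Sigma;\ZZ)=0$ and $H_d(\Sigma;\ZZ)\cong\ZZ$. If $d=3$, then Poincar\'e duality gives $H_2(\Sigma;\ZZ)\cong H^1(\Sigma;\ZZ)=0$.

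(ii) Let $\{p,q\}$ be a missing edge. By Proposition \ref{edge}, Lemma \ref{dual} applies with $B=\st_\Sigma(p)$.

(iii) By (ii), we may assume that there is no missing edge. Let $v$ be a vertex as in (iii), and let $F$ be the face given by Proposition \ref{triangle}. It is nonempty, because $v$ is not a cone point. Every missing face containing $v$ meets $F$, so $\Sigma\setminus F$ is a cone with apex $v$. Let $B$ be the simplex on $F$. Then $|\Sigma|\setminus|B|$ deformation retracts onto $|\Sigma\setminus F|$, and Lemma \ref{dual} applies.
\end{proof}

\section{Applications for ideals generated in low degrees}

We can now prove our main result.

\begin{thm}\label{Main2}
Assume that $I_\D$ is generated in degrees at most three. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $S/I_\D^2$ satisfies $(S_2)$.
\item[(ii)] $I_\D^2=I_\D^{(2)}$ and $S/I_\D$ is Gorenstein.
\item[(iii)] $I_\D^2=I_\D^{(2)}$ and $\core\D$ is a homology sphere over $\ZZ$.
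\end{itemize}
\end{thm}
\begin{proof}
(i)$\Longrightarrow$(iii):\quad By Theorem \ref{Main1}, $I_\D^2=I_\D^{(2)}$ and every link of $\core\D$ is admissible. The missing faces of these links have at most three elements. By Theorem \ref{step}(iii) and induction on the dimension, each link is a homology sphere over $\ZZ$.

(iii)$\Longrightarrow$(ii):\quad A homology sphere over $\ZZ$ is a homology sphere over $k$.

(ii)$\Longrightarrow$(i):\quad A homology sphere over $k$ is a normal pseudomanifold, so Theorem \ref{Main1} applies.
\end{proof}

The next two corollaries need no assumption on the degrees.

\begin{cor}\label{Cor2}
If $\dim S/I_\D\le4$ and $S/I_\D^2$ satisfies $(S_2)$, then $\D$ is Gorenstein over every field.
\end{cor}
\begin{proof}
All links of $\core\D$ have dimension at most three. We argue as above, using Theorem \ref{step}(i).
\end{proof}

\begin{cor}\label{Cor3}
Assume that $S/I_\D^2$ satisfies $(S_2)$ and that $\D$ is not Gorenstein over some field. Then some link $\Sigma$ of $\core\D$ is a simply connected homology manifold of dimension at least four which is not a homology sphere. Moreover, $\Sigma$ has no missing edge, and each of its vertices lies in a missing face with at least four elements.
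\end{cor}
\begin{proof}
Among the links of $\core\D$ which are not homology spheres over $\ZZ$, take one of smallest dimension. Then apply Theorem \ref{step} and Proposition \ref{simply}.
\end{proof}

The conditions of Theorem \ref{Main2} are strictly weaker than the Cohen-Macaulayness of $S/I_\D^2$. An example of this kind is due to Hoang, Rinaldo and Terai \cite{HRT}. We claim no novelty for the one below, and include it because our results make the verification short.

\begin{exm}\label{Ex}
In $S=k[x_1,\ldots,x_5,y_1,\ldots,y_5]$, let $I_\D$ be generated by $x_1y_1,\ldots,x_5y_5$ and by
$$x_1x_2,\ x_3x_4,\ x_1x_3x_5,\ x_2x_4x_5,\qquad y_1y_4,\ y_2y_3,\ y_1y_3y_5,\ y_2y_4y_5.$$
The sets $14,23,135,245$ are the minimal transversals of $12,34,135,245$. Hence $\D$ is a Bier sphere of dimension three \cite[Section 5.6]{Ma}.

It suffices to check (P) for three distinct, pairwise intersecting missing faces. If one of them is $x_iy_i$, then all three contain $x_i$ or all three contain $y_i$. In that case we take for $M$ and $M'$ the set $x_iy_i$ and one of the other two. Otherwise the three faces lie in the same group of variables and include both of its cubics. Their union then contains the two disjoint quadrics of that group. So $S/I_\D^2$ satisfies $(S_2)$ by Theorem \ref{Main2}.

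The complex $\st_\D(x_5)\cap\st_\D(y_5)$ is the independence complex of the graph formed by the cycle $x_1,x_2,y_2,y_3,x_3,x_4,y_4,y_1$ and its four long diagonals. It has $8$ vertices, $16$ edges, $8$ triangles and no larger faces. Therefore the three-dimensional complex $\st_\D(x_5)\cup\st_\D(y_5)$ has Euler characteristic $2$, and it is not Cohen-Macaulay. By \cite[Theorem 2.1]{MT}, $S/I_\D^2=S/I_\D^{(2)}$ is not Cohen-Macaulay over any field.
\end{exm}

By Theorem \ref{step}, a positive answer to the following question would remove the bound on the degrees from Theorem \ref{Main2}. We have not been able to decide it.

\begin{ques}
Let $\Sigma$ be a closed homology manifold without missing edges such that $I_\Sigma^2=I_\Sigma^{(2)}$. Is $\Sigma$ a homology sphere?
\end{ques}

\end{document}
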